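\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\cH{{\cal H}}
\def\cS{{\cal S}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\e{\varepsilon}
\def\be{{\bf e}}

\title{\bf Counting substructures at every density:\\ expanded triangles and projective geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimum density of expanded triangles in a $k$-uniform hypergraph of any given edge density, up to an error that tends to zero as $k$ grows. We do the same in every rank $r$, for the configuration of $2^r-1$ edges that form, with the empty set, a group under symmetric difference. The answer is piecewise linear, with corners at the densities $1-2^{-p}$. At each corner it is exact once $k$ is large. In particular, for large $k$ the rank $r$ configuration has Tur\'an density exactly $1-2^{1-r}$.
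\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph ($k$-graph) $F$, write ${\rm ex}(n,F)$ for the largest size of an $F$-free $k$-graph on $n$ vertices, and $\pi(F)=\lim {\rm ex}(n,F)/\binom nk$ for its Tur\'an density. How many copies of $F$ are forced by more than ${\rm ex}(n,F)$ edges? For cliques in graphs, the range just above the threshold was treated by Rademacher, Erd\H os \cite{E} and Lov\'asz and Simonovits \cite{LS}. Mubayi \cite{M} obtained results of this kind for several 4-graphs, among them the expanded triangle with up to $\delta n^2$ extra edges. A general bound that he conjectured near the threshold has since been disproved \cite{MY,LLLW}.

For cliques in graphs the asymptotic answer is known at \emph{every} edge density, by the theorems of Razborov \cite{Ra}, Nikiforov \cite{N} and Reiher \cite{Re}; see \cite{LPS} for an exact version. We know of no such result for a $k$-graph with $k\ge3$ and positive Tur\'an density. Here we find the whole curve, in the limit of large uniformity, for the expanded triangle and for a family of hypergraphs that plays the role of the larger cliques.

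For the exact results we use one substantial outside tool, due to David, Dinur, Goldenberg, Kindler and Shinkar.

\begin{theorem}{\bf (Direct Sum Test \cite{DDGKS})}\label{dst}
There is an absolute constant $C$ such that the following holds for all even $l$ and all sufficiently large $n$. Let $c:\binom{[n]}{l}\to\F_2$, and let $u,v,w$ be uniformly random pairwise disjoint $(l/2)$-subsets of $[n]$. If
$$\Pr\big(c(u\cup v)+c(u\cup w)+c(v\cup w)\ne0\big)\le\delta,$$
then there is $\phi:[n]\to\F_2$ such that $c(s)=\sum_{i\in s}\phi(i)$ for all but a $C\delta$ fraction of the $l$-sets $s$.
\end{theorem}

\begin{definition}
The density of an $n$-vertex $k$-graph $\cH$ is $|\cH|/\binom nk$. Let $t(F,\cH)$ be the number of copies of $F$ in $\cH$, divided by the number in the complete $k$-graph on the same vertices. Let $g(F,\rho)$ be the limit inferior, as $n\to\infty$, of the minimum of $t(F,\cH)$ over $n$-vertex $k$-graphs of density at least $\rho$.
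\end{definition}

Notation: A family of sets is identified with its indicator function, and $x+y$ is the symmetric difference of $x$ and $y$. If $\phi$ labels the vertices by elements of $\F_2^p$, the label of a set $x$ is $\phi(x)=\sum_{v\in x}\phi(v)$. The standard basis of $\F_2^r$ is $\be_1,\dots,\be_r$. We call $b$ \emph{dyadic} if $b\in\{1,\frac12,\frac14,\dots\}$.

\subsection{Expanded triangles}

The expanded triangle $F_{2,m}$ is the $2m$-graph formed by the pairwise unions of three disjoint $m$-sets. The 4-graph counted in \cite{M} is $F_{2,2}$. Frankl \cite{F} proved that $\pi(F_{2,m})=1/2$, and Keevash and Sudakov \cite{KS} found the Tur\'an number for large $n$.

Joining two $m$-sets when their union is an edge turns expanded triangles into triangles, so Razborov's function is a lower bound for $g(F_{2,m},\rho)$. For large $m$ the truth is different.

\begin{theorem}\label{tri}
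Let $\cH$ be a $2m$-graph of density $\rho$ on $n\ge4m$ vertices. For every dyadic $b$,
$$t(F_{2,m},\cH)\ge(1-b)(3\rho-2+b)-\frac5{\sqrt m}.$$
\end{theorem}

With the best choice of $b$, the main term is sharp for every $\rho$ by Theorem \ref{main} below. At $\rho=2/3$, for example, it is $1/4$, whereas Razborov's function is $2/9$.

\subsection{Projective geometries}

Take disjoint $m$-sets $V_\xi$, one for each nonzero $\xi\in\F_2^r$. Let $F_{r,m}$ have the $2^r-1$ edges
$$x_a=\bigcup_{\xi\cdot a=1}V_\xi\qquad(a\in\F_2^r\setminus\{0\}).$$
It is $k$-uniform with $k=2^{r-1}m$, and $x_a+x_{a'}=x_{a+a'}$. By Bonisoli's theorem \cite{Bo}, its copies are precisely the families of $2^r-1$ sets of size $k$ that form a group together with the empty set. For instance, $F_{3,1}$ consists of the complements of the lines of the Fano plane.

For dyadic $b$ put
$$\Pi_r(b)=\prod_{i=0}^{r-1}(1-2^ib),$$
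with $\Pi_0=1$. This is the probability that a random linear map from $\F_2^r$ to a binary space of size $1/b$ is injective. Let $f_r:[0,1]\to[0,1]$ be the continuous function that satisfies $f_r(1-b)=\Pi_r(b)$ for all dyadic $b$ and is linear between consecutive such points. Thus for $b/2\le\beta\le b$ we have $f_r(1-\beta)=\ell_{r,b}(\beta)$, where
\begin{equation}\label{line}
\ell_{r,b}(\beta)=\Pi_{r-1}(b)\big(1-2^{r-1}b+(2^r-1)(b-\beta)\big).
\end{equation}

Our main result holds at all densities, and needs no assumption that $n$ is much larger than $k$.

\begin{theorem}\label{main}
Let $r\ge2$, $m\ge1$, $k=2^{r-1}m$, $n\ge2k$ and $0\le M\le\binom nk$. The minimum of $t(F_{r,m},\cH)$ over $k$-graphs with $n$ vertices and $M$ edges differs from $f_r\big(M/\binom nk\big)$ by at most $20\sqrt{2^r/m}$. If $m$ is a power of two, it differs by at most $2r/m$.
\end{theorem}

The condition $n\ge2k$ cannot be relaxed to $n\ge(2-\e)k$, because the $k$-sets meeting a fixed set of $r-1$ vertices contain no $F_{r,m}$. At the corners of $f_r$ the error disappears.

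\begin{theorem}\label{exact}
For all $r\ge2$ and $p\ge r-1$ there is $m_0$ such that, for every $m\ge m_0$,
$$g(F_{r,m},1-2^{-p})=\prod_{i=0}^{r-1}(1-2^{i-p})\qquad\text{and}\qquad\pi(F_{r,m})=1-2^{1-r}.$$
\end{theorem}

For $r=2$ this follows from Goodman's inequality \cite{G} and includes Frankl's theorem. For $r\ge3$, Sidorenko's general bound \cite{S1} gives only $\pi(F_{r,m})\le1-1/(2^r-2)$. Between the corners an error term is unavoidable, and its order in Theorem \ref{main} is correct when $m$ is a power of two.

\begin{theorem}\label{gap}
Fix $r\ge2$ and $\rho\in(1-2^{1-r},1)$ with $1-\rho$ not dyadic. There is $c>0$ such that $g(F_{r,m},\rho)\le f_r(\rho)-c/m$ for all large $m$.
\end{theorem}

We do not determine the exact curve between the corners for a fixed $m$, and Theorem \ref{exact} says nothing about small cases such as $F_{3,1}$.

The idea is to average over copies of a projective geometry of much larger rank, inside which the problem becomes one about subsets of $\F_2^d$. There the minimum number of triples with sum zero was found by Samotij and Sudakov \cite{SS}, and $f_2$ is their function. The threshold $1-2^{1-r}$ is that of the Bose--Burton theorem \cite{BB}. A different transfer between the cube and its middle layer was given by Kalai, Lifshitz, Minzer and Ziegler \cite{KLMZ}; we do not use it. Our induction on $r$ is modelled on that of Moon and Moser \cite{MM} for cliques, and our constructions are variants of the labellings of Frankl \cite{F} and Sidorenko \cite{S2}. The recovery of a group from a colouring in Section 4 has a precedent in \cite{KS}.

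We write $\alpha\ll\alpha'$ to mean that $\alpha$ is chosen sufficiently small in terms of $\alpha'$.

\section{Counting expanded triangles}

The induction in Section 3 requires a more general setting. Let $\Omega$ be a finite set partitioned into \emph{blocks} of size $2^rm$. Let $\cS$ be the family of subsets containing exactly half of every block, with uniform measure $\mu$. Split each block, independently and uniformly at random, into $2^r$ pieces of size $m$ indexed by $\xi\in\F_2^r$. For $a\ne0$, let $x_a$ be the union of all pieces with $\xi\cdot a=1$. We call $(x_a)$ a \emph{random $r$-frame}. For $A\subset\cS$, let $t_r(A)$ be the probability that every $x_a$ lies in $A$.

Each $x_a$ is uniform in $\cS$. For distinct $a,a'$, the sets $x_a,x_{a'},x_{a+a'}$ form a random 2-frame for the same blocks.

Put $\eta(h)=1/h$ if $h$ is a power of two, and $\eta(h)=5/\sqrt h$ otherwise. Theorem \ref{tri} is a consequence of the next statement.

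\begin{theorem}\label{blocks2}
Suppose the blocks have size $4h$. If $A\subset\cS$, $\beta=1-\mu(A)$ and $b$ is dyadic, then
$$t_2(A)\ge(1-b)(1+b-3\beta)-\eta(h).$$
\end{theorem}

\noindent{\bf Proof of Theorem \ref{tri}.}
Take a random set $\Omega$ of $4m$ vertices as the only block, and let $A$ be the set of edges inside it. Then $\E\,t_2(A)=t(F_{2,m},\cH)$ and $\E\,\mu(A)=\rho$. The bound in Theorem \ref{blocks2} is linear in $\beta$, so we may average it. \qed

\medskip
We need two lemmas. The first is a three-set version of the bound of Samotij and Sudakov \cite{SS}. Its proof is a standard compression, in the spirit of \cite{BL}.

\begin{lemma}\label{three}
Let $B_1,B_2,B_3\subset\F_2^d$ have densities $\beta_1,\beta_2,\beta_3$, and let $(a_1,a_2,a_3)$ be a uniformly random triple with sum zero. For every dyadic $b$,
$$\Pr(a_i\notin B_i\text{ for all }i)\ge(1-b)(1+b-\beta_1-\beta_2-\beta_3)-\tfrac14\max_{i,j}(\beta_i-\beta_j)^2.$$
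\end{lemma}

\begin{proof}
Assume $\beta_1\le\beta_2\le\beta_3$, and let $\tau=\Pr(a_i\in B_i\text{ for all }i)$. The $a_i$ are pairwise independent, so by inclusion--exclusion we must show that
\begin{equation}\label{tau}
\tau\le\beta_1\beta_2+(\beta_3-b)(\beta_1+\beta_2-b)+\tfrac14(\beta_3-\beta_1)^2.
\end{equation}
Since $\tau\le\beta_1\beta_2$, only two cases remain.

Case 1: $\beta_1+\beta_2<b<\beta_3$. Then $(\beta_3-b)(b-\beta_1-\beta_2)\le(\beta_3-\beta_1-\beta_2)^2/4$, and (\ref{tau}) follows.

Case 2: $\beta_3<b<\beta_1+\beta_2$. Identify vectors with the integers $0,\dots,2^d-1$ written in binary. Fix $v\ne0$. The smaller members of the pairs $\{a,a+v\}$ form a subgroup $G_0$ of index two. Whenever some $B_i$ contains exactly one member of a pair, replace it by the smaller one.

This does not decrease $\tau$. Indeed, if $a_1,a_2,a_3\in G_0$ have sum zero, then the number of solutions in the corresponding three pairs is
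$$\frac12\prod_i\big(B_i(a_i)+B_i(a_i+v)\big)+\frac12\prod_i\big(B_i(a_i)-B_i(a_i+v)\big).$$
The operation preserves the first product and replaces the second by its absolute value.

Repeating this for all $v$ until nothing moves, we may assume that each $B_i$ is an initial segment. All three then lie in the initial segment $J$ of density $b$, which is a subgroup. Each element of $J\setminus B_3$ has at least $|B_1|+|B_2|-|J|$ representations as $a_1+a_2$ with $a_i\in B_i$. Hence $\tau\le\beta_1\beta_2-(b-\beta_3)(\beta_1+\beta_2-b)$.
\end{proof}

\begin{lemma}\label{cov}
Suppose the blocks have size $4h$, and let $0\le j\le\sqrt h/2$. Choose $x\in\cS$ uniformly. Obtain $y$ by exchanging, independently in each block, $h-j$ random elements of $x$ for $h-j$ random elements outside $x$. Then for every $\psi:\cS\to{\mathbb R}$,
$$|{\rm Cov}(\psi(x),\psi(y))|\le\frac3{\sqrt h}{\rm Var}\,\psi.$$
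\end{lemma}

\begin{proof}
We bound the nontrivial eigenvalues of the symmetric transition operator from $x$ to $y$. It is a tensor product over the blocks, so one block suffices.

The functions on $\cS$ form an orthogonal sum of spaces $U_0,\dots,U_{2h}$, where $U_l$ is spanned by the products $\prod_{i=1}^l(1_{u_i\in x}-1_{v_i\in x})$ on $2l$ distinct vertices. An operator commuting with all permutations acts on $U_l$ as a scalar $\lambda_l$ (see \cite{Fi}). Evaluate such a product at a set $x$ containing every $u_i$ and no $v_i$. Its $i$th factor at $y$ is the average of two signs, which record whether $u_i$ was removed and whether $v_i$ was added. Therefore
$$\lambda_l=2^{-l}\sum_{i=0}^l\binom li\kappa(i)\kappa(l-i),\qquad\kappa(i)=\E(-1)^{|W\cap[i]|},$$
where $W$ is a random $(h-j)$-subset of $[2h]$.

We have $|\kappa(1)|=|\kappa(2h-1)|=j/h$. Also $\binom{2h}{h-j}\ge(1-j^2/h)\binom{2h}h\ge3\cdot4^h/(8\sqrt h)$, so Parseval's identity gives
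$$\sum_i\binom{2h}i\kappa(i)^2=4^h\Big/\binom{2h}{h-j}\le\frac83\sqrt h.$$
As $\binom{2h}i\ge h^2$ for $2\le i\le2h-2$, we get $|\kappa(i)|\le2/\sqrt h$ for all $0<i<2h$. For $l\ge1$ every term of $\lambda_l$ has such a factor, apart from two terms when $l=2h$. So $|\lambda_l|\le2/\sqrt h+2\cdot4^{-h}\le3/\sqrt h$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{blocks2}.}
If $h$ is a power of two, put $N=4h$. Otherwise we may assume $h\ge4$, and we take the power of two $N$ with $\sqrt h<N\le2\sqrt h$. Write $N=2^d$, and let $j$ be the remainder of $h$ modulo $N/4$. Thus $j\le\sqrt h/2$, and $j=0$ in the first case.

Partition each block at random into four sets $Y_0,Y_1,Y_2,Y_3$ of size $j$ and $N$ equal pieces indexed by $\xi\in\F_2^d$. For $a\ne0$ and $i\in\{1,2,3\}$, let $x_{a,i}$ consist, in each block, of the pieces with $\xi\cdot a=1$ together with $(Y_1\cup Y_2\cup Y_3)\setminus Y_i$. If $a_1,a_2,a_3$ are nonzero and have sum zero, then $x_{a_1,1},x_{a_2,2},x_{a_3,3}$ is a random 2-frame. Define
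$$B_i=\{0\}\cup\{a\ne0:x_{a,i}\notin A\},\qquad\beta_i=|B_i|/N.$$
The left side of Lemma \ref{three} has expectation $(1-1/N)(1-2/N)t_2(A)$, and $\E\beta_i\le\beta+1/N$. Consequently
$$t_2(A)\ge(1-b)(1+b-3\beta)-\frac3N-\frac14\E\max_{i,i'}(\beta_i-\beta_{i'})^2.$$
If $j=0$, then the $B_i$ coincide and the last term vanishes. This settles the case $N=4h$.

In the other case, for distinct nonzero $a,a'$ the pair $x_{a,i},x_{a',i}$ is distributed as in Lemma \ref{cov}. So
$${\rm Var}\,\beta_i\le\frac1{4N}+\frac3{4\sqrt h}\le\frac1{\sqrt h}.$$
The $\beta_i$ have the same mean, so $\E\max(\beta_i-\beta_{i'})^2\le2\sum_i{\rm Var}\,\beta_i\le6/\sqrt h$. The total error is below $5/\sqrt h$. \qed

\section{Counting projective geometries}

Put $\e_r=\sum_{i=2}^r2^{i-1}\eta(2^{i-2}m)$. Then $\e_r\le20\sqrt{2^r/m}$, and $\e_r\le2r/m$ when $m$ is a power of two. The lower bound in Theorem \ref{main} comes from the following extension of Theorem \ref{blocks2}.

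\begin{theorem}\label{blocksr}
Suppose the blocks have size $2^rm$, where $r\ge1$. If $A\subset\cS$, $\beta=1-\mu(A)$ and $b$ is dyadic, then $t_r(A)\ge\ell_{r,b}(\beta)-\e_r$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}.}
For the lower bound, apply Theorem \ref{blocksr} to the edges inside a random $2k$-set and average.

For the upper bound, let $\rho=M/\binom nk<1$, and write $\rho=1-b+\theta b/2$ with $b$ dyadic and $0\le\theta\le1$. Label the vertices independently and uniformly from a binary space of size $2/b$, and fix a nonzero label $w$. Take all $k$-sets whose label is neither $0$ nor $w$, and take each $k$-set with label $w$ independently with probability $\theta$. The expected density is $\rho$.

On a fixed copy of $F_{r,m}$, the map $a\mapsto\phi(x_a)$ is a uniformly random linear map. The copy can survive only if this map is injective, and then at most one of its edges has label $w$. So its survival probability is linear in $\theta$. It equals $\Pi_r(b)$ at $\theta=0$ and $\Pi_r(b/2)$ at $\theta=1$, and is therefore $f_r(\rho)$.

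The edge indicators are pairwise independent. Hence the expected number of additions or deletions needed to reach exactly $M$ edges is at most $\frac12\binom nk^{1/2}$. Each changes $t(F_{r,m},\cdot)$ by at most $2^r/\binom nk$. So some $\cH$ with $M$ edges satisfies
\begin{equation}\label{upper}
t(F_{r,m},\cH)\le f_r(\rho)+2^{r-1}\binom nk^{-1/2}.
\end{equation}
As $\binom nk\ge2^k$, the last term is at most $2^{1-m}\le2/m$. \qed

\medskip
From now on, when $r\ge2$ and $b\le2^{1-r}$, we write
$$Q=2^{r-1},\qquad P=\Pi_{r-2}(2b)\in(0,1].$$
Note that $\Pi_{r-1}(b)=P(1-b)$ and $\Pi_{r-1}(2b)=P(1-Qb)$.

\bigskip
\noindent{\bf Proof of Theorem \ref{blocksr}.}
We use induction on $r$. For $r=1$ both sides equal $1-\beta$. Let $r\ge2$. If $b>2^{1-r}$, then $\ell_{r,b}=0$, so assume $b\le2^{1-r}$.

Condition on $x=x_{\be_1}$. This set cuts every block into two blocks of size $2^{r-1}m$, and the sets $x_a$ with $a\in\langle\be_2,\dots,\be_r\rangle$ form a random $(r-1)$-frame for the new blocks. Let $A_x$ consist of the sets $y$ that halve every new block and satisfy $y\in A$ and $x+y\in A$. Let $\mu_x$ be its measure among all sets halving the new blocks. Then
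$$t_r(A)=\E\big[A(x)\,t_{r-1}(A_x)\big],\qquad t_2(A)=\E\big[A(x)\,\mu_x\big].$$
The induction hypothesis, with $2b$ in place of $b$, gives
$$t_{r-1}(A_x)\ge P\big(1-Qb+(Q-1)(\mu_x-1+2b)\big)-\e_{r-1}.$$
Multiplying by $A(x)$ and averaging, we obtain
\begin{equation}\label{step}
t_r(A)\ge P\Big((1-Qb)\mu(A)+(Q-1)\big(t_2(A)-(1-2b)\mu(A)\big)\Big)-\e_{r-1}.
\end{equation}
By Theorem \ref{blocks2},
$$t_2(A)-(1-2b)\mu(A)\ge(2-b)(b-\beta)-\eta(2^{r-2}m).$$
Substitute this in (\ref{step}) and use the identity
$$(1-Qb)(1-\beta)+(Q-1)(2-b)(b-\beta)=(1-b)\big(1-Qb+(2Q-1)(b-\beta)\big).$$
By (\ref{line}) the main term is $\ell_{r,b}(\beta)$, and the error is at most $\e_r$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{gap}.}
Let $\beta=1-\rho$, and choose $b=2^{-p}\le2^{1-r}$ with $b/2<\beta<b$. Fix $\zeta\in(0,1)$ slightly below $2\beta/b-1$, and define $y\in(0,1/2)$ by $(1-2y)^k=\zeta$. Give each vertex an independent label in $\F_2\times\F_2^p$. Its first coordinate is 1 with probability $y$, and its second is uniform and independent of the first. Start with all $k$-sets of nonzero label. The non-edges have expected density $\beta_0=(1+\zeta)b/2$.

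On a copy of $F_{r,m}$, let $\psi(a)$ be the first coordinate of the label of $x_a$. This is a linear function with $\E(-1)^{\psi(a)}=\zeta$ for all $a\ne0$. So $\psi$ is distributed as the zero function with probability $\zeta$ and as a uniformly random linear function otherwise. The expected density of copies is thus
$$\zeta\Pi_r(b)+(1-\zeta)\Pi_r(b/2)=\ell_{r,b}(\beta_0).$$

Fix $w\ne0$. Call an edge \emph{special} if its label is $(0,w)$ and exactly two of its vertices have first coordinate 1. As $m\to\infty$, the expected density of special edges tends to $b\sqrt\zeta(\ln\zeta)^2/8$. This exceeds $\alpha=\beta-\beta_0$ if $\zeta$ was chosen close enough to $2\beta/b-1$. Delete special edges at random, with expected total density $\alpha$. No copy contains two of them, since its edges have distinct labels.

Suppose that $x_{\be_1}$ is special. Any other $x_a$ consists of a random half of $x_{\be_1}$ and $k/2$ further vertices, so $\E(-1)^{\psi(a)}=-\sqrt\zeta/(k-1)$. It follows that
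$$\Pr(\psi=0)=\frac1Q\Big(1-\frac{(Q-1)\sqrt\zeta}{k-1}\Big).$$
The copy was present with probability $P(1-Qb)$ if $\psi=0$, and with probability $P$ otherwise. Altogether it was present with probability
$$P(1-b)+\frac{Pb(Q-1)\sqrt\zeta}{k-1}.$$
The deletion lowers the expected density of copies by $(2^r-1)\alpha$ times this number. On the other hand, $\ell_{r,b}(\beta_0)-\ell_{r,b}(\beta)=(2^r-1)\alpha P(1-b)$. The difference is at least $c/m$. Both densities are concentrated as $n\to\infty$, and adding $o(n^k)$ edges completes the construction. \qed

\section{Counting at the corners}

We deduce Theorem \ref{exact} from the following bound.

\begin{theorem}\label{corner}
Fix $r\ge2$ and a dyadic $b\le2^{1-r}$. There are $c_0>0$ and $m_0$ such that, for each $m\ge m_0$, every $n$-vertex $k$-graph $\cH$ of density $\rho\ge1-b$ satisfies
$$t(F_{r,m},\cH)\ge\Pi_r(b)+c_0(\rho-1+b)-o(1)\qquad(n\to\infty).$$
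\end{theorem}

\noindent{\bf Proof of Theorem \ref{exact}.}
Theorem \ref{corner} with $b=2^{-p}$, together with (\ref{upper}), gives the value of $g$. With $b=2^{1-r}$ it gives $\pi(F_{r,m})\le1-2^{1-r}$. Conversely, label the vertices uniformly from $\F_2^{r-1}$ and take the $k$-sets of nonzero label. The expected density is $1-2^{1-r}$. There is no copy of $F_{r,m}$, because no linear map $\F_2^r\to\F_2^{r-1}$ is injective. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{corner}.}
The plan is to show that the error in (\ref{step}) is small compared with the slack in Goodman's inequality. Choose constants
$$1/m_0\ll\delta_0\ll1/T\ll\gamma\ll b,$$
with $T$ an integer. Let $m\ge m_0$, and let $n$ be large in terms of $m$. Constants in $O(\cdot)$ depend only on $r$ and $b$.

For a $k$-graph $A$ on $V=V(\cH)$, let $\mu(A)$ be its density, and put $t_r(A)=t(F_{r,m},A)$ and $t_2(A)=t(F_{2,k/2},A)$. Define
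$$R(A)=t_r(A)-P\Big((1-Qb)\mu(A)+(Q-1)\big(t_2(A)-(1-2b)\mu(A)\big)\Big).$$
For a $2k$-set $\Omega$, let $R_\Omega(A)$ and $\mu_\Omega(A)$ be the same quantities for the subgraph induced on $\Omega$. Then $R(A)=\E_\Omega R_\Omega(A)$, and (\ref{step}) says that
\begin{equation}\label{crude}
R_\Omega(A)\ge-\e_{r-1}.
\end{equation}

Let $\Gamma$ be the graph on the $(k/2)$-subsets of $V$ in which two sets are adjacent if they are disjoint and their union is \emph{not} in $\cH$. Measure sets of its vertices by their proportion $|\cdot|$. Write $N(s)$ for a neighbourhood and $d(s)=|N(s)|$. Let $\sigma$ be the probability that three independent random vertices $s,s',s''$ satisfy $ss',ss''\in\Gamma$ and $s's''\notin\Gamma$. Put $\beta=1-\rho$ and
$$\delta=(b-\beta)+{\rm Var}\,d+\sigma+n^{-1/2}.$$
Below, random subsets of $V$ are independent unless stated otherwise. Requiring a bounded number of them to be disjoint changes probabilities by $O(k^2/n)$, which is negligible compared with $\delta$.

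Inclusion--exclusion, as in Goodman's argument \cite{G}, yields
$$t_2(\cH)-(1-2b)\rho=2\rho(b-\beta)+2\,{\rm Var}\,d+\sigma+O(k^2/n)\ge\delta-2n^{-1/2}.$$
Since $P(1-Qb)(1-b)=\Pi_r(b)$, the theorem follows, with $c_0=P(Q-1)/2$, once we prove that
\begin{equation}\label{goal}
R(\cH)\ge-c_0\delta.
\end{equation}
If $r=2$, then $R$ is identically zero. If $\delta\ge\delta_0$, then (\ref{goal}) follows from (\ref{crude}). So assume that $r\ge3$, whence $4$ divides $k$, and that $\delta<\delta_0$.

\medskip
\noindent{\bf Claim 1.} There is a colouring $c$ of $V(\Gamma)$ with $1/b$ colours, each of measure $b+O(\sqrt\delta)$, such that all but an $O(\delta)$ fraction of the pairs are adjacent exactly when they have the same colour.

{\bf Proof of Claim 1.} For a vertex $z$ of $\Gamma$, let
$$q(z)=\Pr\big(s,s'\in N(z),\ ss'\notin\Gamma\big)+\Pr\big(s\in N(z),\ s'\notin N(z),\ ss'\in\Gamma\big).$$
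Then $\E q=2\sigma$ and $\E(d-b)^2=O(\delta)$. We choose $z_1,\dots,z_{1/b}$ in turn so that
$$q(z_i)=O(\delta),\qquad d(z_i)=b+O(\sqrt\delta),\qquad|N(z_i)\cap N(z_j)|=O(\delta)\quad(j<i).$$
At each step, the vertices outside the earlier neighbourhoods have measure at least $b/2$. Moreover $\E_z[1_{z\notin N(z_j)}|N(z)\cap N(z_j)|]\le q(z_j)$. So Markov's inequality provides the next vertex.

The set $U$ outside all the $N(z_i)$ has measure $O(\sqrt\delta)$. Hence $\E[1_Ud]\le\sum q(z_i)+|U|^2=O(\delta)$. By Cauchy--Schwarz, $b|U|\le O(\delta)+O(\sqrt{|U|\delta})$, and so in fact $|U|=O(\delta)$. Give colour $i$ to $N(z_i)$, and colour the overlaps and $U$ arbitrarily. This proves the Claim.

\medskip
\noindent{\bf Claim 2.} There is a labelling $\phi:V\to G$, where $G$ is a binary space of size $1/b$, with the following properties. The $k$-graph $L=\{x:\phi(x)\ne0\}$ satisfies $\mu(\cH\triangle L)=O(\delta)$. For every nonzero linear $\chi:G\to\F_2$, the number $\lambda_\chi=\E_{v\in V}(-1)^{\chi(\phi(v))}$ satisfies $\lambda_\chi^k=O(\delta)$.

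{\bf Proof of Claim 2.} In this proof $u,v,w,y,u',v',w'$ are random $(k/4)$-sets. We write $c(uv)$ for $c(u\cup v)$, and use a fixed colour if $u$ and $v$ meet. Apply Claim 1 to two ways of halving $u\cup v\cup w\cup y$. With probability $1-O(\delta)$,
\begin{equation}\label{swap}
c(uv)=c(wy)\iff c(uw)=c(vy).
\end{equation}

Let $p_u$ be the distribution of $c(uv)$ given $u$, and let $\bar p_u$ be $p_u$ minus the uniform distribution. Averaging (\ref{swap}) over $v$ and $y$ gives
$$\E|\langle\bar p_u,\bar p_w\rangle|=\E|\langle p_u,p_w\rangle-b|=O(\sqrt\delta).$$
Now $\E\langle\bar p_u,\bar p_w\rangle^2$ is the sum of the squares of the entries of the matrix $\E\,\bar p_u\bar p_u^{\sf T}$, so it is at least $b(\E\|\bar p_u\|^2)^2$. Thus $\E\|\bar p_u\|^2=O(\delta^{1/4})$. It follows that the triple $(c(uv),c(uw),c(uy))$ takes each value with probability at least $b^3/2$.

Let $\nu(i,j,l)$ be the probability that $(c(uv),c(uw),c(vw))=(i,j,l)$. It is symmetric in $i,j,l$. If $c(uv)=c(u'v')$ and $c(uw)=c(u'w')$, then (\ref{swap}) gives $c(vv')=c(uu')=c(ww')$, and then $c(vw)=c(v'w')$, apart from an event of probability $O(\delta)$. Hence
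$$\nu(i,j,l)\,\nu(i,j,l')=O(\delta)\qquad(l\ne l').$$
Since $\sum_l\nu(i,j,l)\ge b^2/2$, there is a unique $l$ with $\nu(i,j,l)\ge b^3/2$, and all other values are $O(\delta)$. Denote this $l$ by $i*j$. Then
\begin{equation}\label{test}
c(vw)=c(uv)*c(uw)\quad\text{with probability }1-O(\delta).
\end{equation}

The symmetry of $\nu$ gives $i*j=j*i$ and $i*(i*j)=j$. Apply (\ref{test}) to all four triples from $u,v,w,y$. Since $(c(uv),c(uw),c(uy))$ takes every value with probability at least $b^3/2$, we find that
$$(i*j)*(i*l)=j*l\qquad\text{for all }i,j,l.$$
Replacing $l$ by $i*l$ shows that $*$ is associative. Then $(i*i)*j=j$ for all $i,j$, so the colours form an abelian group $G$ in which every element is its own inverse.

By (\ref{test}), we may apply Theorem \ref{dst} to each coordinate of $c$. This gives $\phi:V\to G$ with $c(s)=\phi(s)$ for all but an $O(\delta)$ fraction of the $(k/2)$-sets $s$. Claim 1 now implies that $\mu(\cH\triangle L)=O(\delta)$. It also shows that $\phi(s)$ is within $O(\sqrt\delta)$ of uniform, so $\lambda_\chi^{k/2}=O(\sqrt\delta)$. This proves the Claim.

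\medskip
\noindent{\bf Claim 3.} $R(L)\ge-O(\delta^{3/2})-O(k^2/n)$.

{\bf Proof of Claim 3.} Choose the vertices of $F_{r,m}$ independently, at a cost of $O(k^2/n)$. Then $R(L)$ is the expectation of a fixed function of $(\phi(x_{\be_1}),\dots,\phi(x_{\be_r}))\in G^r$. Expand this function in characters. The character given by linear maps $\chi_1,\dots,\chi_r:G\to\F_2$ has expectation
$$\prod_{\xi\in\F_2^r}\big(\lambda_{\xi_1\chi_1+\dots+\xi_r\chi_r}\big)^m,$$
where $\lambda_0=1$. If the $\chi_i$ span a line $\{0,\chi\}$, this equals $\lambda_\chi^k\ge0$. If they span a space of dimension $j\ge2$, it is a product of $2^j-1$ factors $\lambda_\chi^{k/2^{j-1}}$ with $\chi\ne0$, and so is $O(\delta^{3/2})$. Thus
$$R(L)=a_0+\sum_{\chi\ne0}a_\chi\lambda_\chi^k+O(\delta^{3/2})+O(k^2/n),$$
with coefficients that do not depend on the distribution of the labels.

To find the coefficients, we try two distributions for which all terms with $j\ge2$ vanish. For labels uniform on $G$ we have $\mu=1-b$, $t_2=\Pi_2(b)$ and $t_r=\Pi_r(b)$, so $a_0=0$. For labels uniform on $\ker\chi$ we have $\mu=1-2b$, $t_2=(1-2b)(1-4b)$ and $t_r=P(1-Qb)(1-2Qb)$, so
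$$a_\chi=2P(Q-1)(Q-2)b^2\ge0.$$
This proves the Claim.

\medskip
Call a $k$-set \emph{rich} if, for every $\chi\ne0$, it has at least $T$ vertices with $\chi(\phi(v))=0$ and at least $T$ with $\chi(\phi(v))=1$. The rarer of these two classes has proportion $(1-|\lambda_\chi|)/2$ in $V$. Since $|\lambda_\chi|^k=O(\delta_0)$, the quantity $k(1-|\lambda_\chi|)$ is as large as we wish. Hence, for every $k$-set $x$,
\begin{equation}\label{rich}
\text{a random $k$-set disjoint from $x$ is rich with probability at least }1-\gamma^2.
\end{equation}

\noindent{\bf Claim 4.} Consider the labels $\phi(x_{\be_1}),\dots,\phi(x_{\be_r})$ of a random $r$-frame in a $2k$-set $\Omega$. If $\Omega$ contains a rich set, then they are within total variation distance $O(\gamma^2)$ of uniform on $G^r$. If $\Omega\setminus x$ is rich, then, conditional on $x_{\be_1}=x$, the last $r-1$ labels are within $O(\gamma^2)$ of uniform on $G^{r-1}$.

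{\bf Proof of Claim 4.} Fix $\chi_1,\dots,\chi_r$, not all zero. Put $\omega_v=(\chi_i(\phi(v)))_i\in\F_2^r$, and let $\xi(v)$ index the piece containing $v$. Then
$$\sum_i\chi_i(\phi(x_{\be_i}))=\sum_{v\in\Omega}\omega_v\cdot\xi(v).$$
By richness we can list $T$ disjoint pairs $v,v'$ with $\omega_v\ne\omega_{v'}$. Call such a pair active if $(\omega_v+\omega_{v'})\cdot(\xi(v)+\xi(v'))=1$. Exchanging the two vertices of the first active pair is an involution that changes the sum above. So the corresponding Fourier coefficient is at most, in absolute value, the probability that no pair is active.

Reveal the pairs one at a time. As $k\ge12T$, each is active with conditional probability at least $1/3$. Every nontrivial Fourier coefficient is therefore at most $(2/3)^T\le\gamma^2$ in absolute value, which gives the first statement. For the second, fix the pieces inside $x$ and argue in the same way inside $\Omega\setminus x$. This proves the Claim.

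\medskip
Let $D=\cH\triangle L$. For a $2k$-set $\Omega$, let $\pi_\Omega$ be the proportion of its $k$-subsets $x$ for which $x\in D$ and $\Omega\setminus x$ is not rich.

\medskip
\noindent{\bf Claim 5.} For every $\Omega$,
$$R_\Omega(\cH)-R_\Omega(L)\ge-O(\gamma)\,\mu_\Omega(D)-O(1/\gamma)\,\pi_\Omega.$$

{\bf Proof of Claim 5.}
Case 1: $\mu_\Omega(D)>\gamma$. By (\ref{crude}), $R_\Omega(\cH)\ge-\gamma^2$. If $\Omega$ contains a rich set, then $R_\Omega(L)=O(\gamma^2)$, by Claim 4 and the equality $a_0=0$. Otherwise $\pi_\Omega=\mu_\Omega(D)>\gamma$, while $R_\Omega(L)=O(1)$. The required bound follows in both cases.

Case 2: $\mu_\Omega(D)\le\gamma$. Put $\Delta=\cH-L$, as a difference of indicator functions. For an $r$-frame in $\Omega$, the expression
$$\prod_a\cH(x_a)-\prod_aL(x_a)-\sum_a\Delta(x_a)\prod_{a'\ne a}L(x_{a'})$$
is bounded, and vanishes unless two of the $x_a$ lie in $D$. By Lemma \ref{cov} with $j=0$, that event has probability $O(\mu_\Omega(D)^2+\mu_\Omega(D)/\sqrt k)=O(\gamma)\mu_\Omega(D)$. The same applies to 2-frames. Therefore
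$$R_\Omega(\cH)-R_\Omega(L)=\E_x[\Delta(x)W(x)]+O(\gamma)\mu_\Omega(D),$$
where $x$ is a random $k$-subset of $\Omega$ and
$$W(x)=(2Q-1)\tau_r(x)-P\Big(1-Qb+(Q-1)\big(3\tau_2(x)-1+2b\big)\Big).$$
Here $\tau_i(x)$ is the probability, given $x_{\be_1}=x$, that all other members of a random $i$-frame lie in $L$.

Suppose that $\Omega\setminus x$ is rich. Claim 4 then determines these probabilities up to $O(\gamma^2)$. If $x\in L$, they are $\tau_r=P(1-Qb)$ and $\tau_2=1-2b$, so
$$W(x)=-2P(Q-1)(Q-2)b+O(\gamma^2).$$
If $x\notin L$, they are $\tau_r=P(1-b)$ and $\tau_2=1-b$, so $W(x)=O(\gamma^2)$. Since $\Delta\le0$ on $L$, in both situations $\Delta(x)W(x)\ge-O(\gamma^2)D(x)$. The remaining sets $x$ contribute $O(\pi_\Omega)$. This proves the Claim.

\medskip
By (\ref{rich}), $\E_\Omega\pi_\Omega\le\gamma^2\mu(D)$. Averaging Claim 5 over $\Omega$ and using Claims 2 and 3, we conclude that
$$R(\cH)\ge R(L)-O(\gamma)\mu(D)\ge-O(\delta^{3/2}+\gamma\delta+k^2/n)\ge-c_0\delta.$$
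This is (\ref{goal}), and the theorem is proved. \qed

\begin{thebibliography}{99}
\small
\bibitem{BL} B. Bollob\'as and I. Leader, Sums in the grid, Discrete Math. 162 (1996), 31--48.
\bibitem{Bo} A. Bonisoli, Every equidistant linear code is a sequence of dual Hamming codes, Ars Combin. 18 (1984), 181--186.
\bibitem{BB} R. C. Bose and R. C. Burton, A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes, J. Combin. Theory 1 (1966), 96--104.
\bibitem{DDGKS} R. David, I. Dinur, E. Goldenberg, G. Kindler and I. Shinkar, Direct sum testing, SIAM J. Comput. 46 (2017), 1336--1369.
\bibitem{E} P. Erd\H os, On a theorem of Rademacher--Tur\'an, Illinois J. Math. 6 (1962), 122--127.
\bibitem{Fi} Y. Filmus, An orthogonal basis for functions over a slice of the Boolean hypercube, Electron. J. Combin. 23 (2016), P1.23.
\bibitem{F} P. Frankl, Asymptotic solution of a Tur\'an-type problem, Graphs Combin. 6 (1990), 223--227.
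\bibitem{G} A. W. Goodman, On sets of acquaintances and strangers at any party, Amer. Math. Monthly 66 (1959), 778--783.
\bibitem{KLMZ} G. Kalai, N. Lifshitz, D. Minzer and T. Ziegler, A dense model theorem for the Boolean slice, arXiv:2402.05217.
\bibitem{KS} P. Keevash and B. Sudakov, On a hypergraph Tur\'an problem of Frankl, Combinatorica 25 (2005), 673--706.
\bibitem{LLLW} H. Li, H. Liu, X. Liu and J. Wang, Strong counterexamples to Mubayi's supersaturation conjecture in every uniformity, arXiv:2606.26735.
\bibitem{LPS} H. Liu, O. Pikhurko and K. Staden, The exact minimum number of triangles in graphs of given order and size, Forum Math. Pi 8 (2020), e8.
\bibitem{LS} L. Lov\'asz and M. Simonovits, On the number of complete subgraphs of a graph II, in: Studies in Pure Mathematics, Birkh\"auser, 1983, 459--495.
\bibitem{MY} J. Ma and L.-T. Yuan, Supersaturation beyond color-critical graphs, arXiv:2310.08081.
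\bibitem{MM} J. W. Moon and L. Moser, On a problem of Tur\'an, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 7 (1962), 283--286.
\bibitem{M} D. Mubayi, Counting substructures III: quadruple systems, arXiv preprint, 2009.
\bibitem{N} V. Nikiforov, The number of cliques in graphs of given order and size, Trans. Amer. Math. Soc. 363 (2011), 1599--1618.
\bibitem{Ra} A. Razborov, On the minimal density of triangles in graphs, Combin. Probab. Comput. 17 (2008), 603--618.
\bibitem{Re} C. Reiher, The clique density theorem, Ann. of Math. 184 (2016), 683--707.
\bibitem{SS} W. Samotij and B. Sudakov, The number of additive triples in subsets of abelian groups, Math. Proc. Cambridge Philos. Soc. 160 (2016), 495--512.
\bibitem{S1} A. Sidorenko, Extremal combinatorial problems in spaces with continuous measure, Issled. Operatsii i ASU 34 (1989), 34--40.
\bibitem{S2} A. Sidorenko, An analytic approach to extremal problems for graphs and hypergraphs, in: Extremal Problems for Finite Sets, Bolyai Soc. Math. Stud. 3, 1994, 423--455.
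\end{thebibliography}

\end{document}
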